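\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{On the kissing numbers of convex bodies\\ without cubical sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is shown that almost cubical sections are the only obstruction to an exponential improvement of Hadwiger's bound $\kappa_T(K)\leq 3^n-1$ on the translative kissing number. For every $m$ and every $\lambda>1$ there is a $c>0$ such that each convex body $K\subset\R^n$ satisfies $\kappa_T(K)\leq(3-c)^n$, unless $K-K$ has an $m$-dimensional central section within a factor $\lambda$ of a parallelotope. This yields a characterization of Banach spaces of finite cotype by kissing numbers, and extends Miller's exponential improvement for the cross-polytope to all norms with bounded cotype constant. A construction shows that $c=O(\frac{\log m}{m})$ is necessary for fixed $\lambda$.
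\end{abstract}

\section{Introduction}

How many non-overlapping translates of a convex body $K\subset\R^n$ can touch $K$? The answer is called the translative \emph{kissing number} $\kappa_T(K)$. Hadwiger \cite{hadwiger} proved by comparing volumes that $\kappa_T(K)\leq 3^n-1$, and Groemer \cite{groemer} showed that only parallelotopes attain this value. Groemer's theorem says nothing about the base of the exponential. For the Euclidean ball, the work of Kabatiansky and Levenshtein \cite{kl} gives $2^{0.401(1+o(1))n}$, and for the cross-polytope Miller \cite{miller} obtained $2.9162^{(1+o(1))n}$. Talata \cite{talata} constructed strictly convex bodies with kissing number of order $7^{n/2}$, and conjectured that strict convexity forces a bound of the form $(3-c)^n$. We refer to \cite[Section 2]{swanepoel} for further history.

In this article, we solve the stability problem for Hadwiger's bound on the exponential scale, \emph{i.e.}, we determine what prevents the base $3$ from being lowered for a class of convex bodies. Call a central section $L$ of a symmetric convex body \emph{$\lambda$-cubical} if $P\subseteq L\subseteq\lambda P$ for some parallelotope $P$ centered at the origin.

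\begin{thm}\label{thm:main}
For every integer $m\geq1$ and every $\lambda>1$ there is a constant $c=c(m,\lambda)>0$ with the following property. If $K\subset\R^n$ is a convex body and $K-K$ has no $\lambda$-cubical section of dimension $m$, then $\kappa_T(K)\leq(3-c)^n$.
\end{thm}

A class of normed spaces which is closed under taking subspaces and limits therefore either contains every $\ell_\infty^n$, in which case Hadwiger's bound is attained in all dimensions, or satisfies a bound $(3-c)^n$. In the language of Banach spaces, this reads as follows.

\begin{cor}\label{cor:cotype}
A Banach space $Z$ has finite cotype if and only if there is a $c>0$ such that $\kappa_T(K)\leq(3-c)^n$ whenever $K$ is the unit ball of an $n$-dimensional space finitely representable in $Z$.
\end{cor}

The corollary covers all subspaces of $L_p$ and of the Schatten class $S_p$, for each fixed $1\leq p<\infty$. Theorem \ref{thm:main} also gives the bound conjectured by Talata for every class of symmetric bodies with a common modulus of convexity. It does not apply to all strictly convex bodies, since these come arbitrarily close to the cube. To our knowledge, no stability result of this kind was previously available. Our constant $c$ is extremely small, and does not compete with the known values for the ball and the cross-polytope.

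One step of our proof resembles the argument of \cite{miller}. There, the translates are replaced by enlarged Euclidean balls, and a union bound over the caps cut off by the facets shows that most of their mass lies in a homothet of controlled size. We apply a volume comparison and a union bound in the opposite direction, to show that an almost extremal body must have very large caps. Gaussian densities are used in Section \ref{sec:overlap} to show that opposite large caps are nearly translates of each other. The cube is built from these translations in Section \ref{sec:asymptotics}.

\section{Preliminaries}
\label{sec:preliminaries}

We first fix notation, and then state the results that will be used without proof. Let $\mathcal{K}_n^0$ be the set of convex bodies in $\R^n$ that are symmetric about the origin, and let $\norm{\cdot}_K$ be the norm with unit ball $K\in\mathcal{K}_n^0$. Since $\kappa_T(K)=\kappa_T(\frac12(K-K))$, only such bodies need to be considered. For them, $\kappa_T(K)$ is the largest size of a set of unit vectors with mutual distances at least $1$. We write $|\cdot|$ for the Euclidean norm, $B_n$ for its unit ball, $\norm{\cdot}_{\HS}$ for the Hilbert--Schmidt norm, and $N(A,L)$ for the least number of translates of $L$ needed to cover $A$.

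A body $K\in\mathcal{K}_n^0$ has a $\lambda$-cubical section of dimension $m$ exactly when there are vectors $z_1,\dots,z_m$ such that
\begin{align}\label{eq:cubical}
\lambda^{-1}\max_j|a_j|\leq\Big\lVert\sum_{j=1}^m a_jz_j\Big\rVert_K\leq\max_j|a_j|\qquad\text{for all $a\in\R^m$.}
\end{align}
A normed space has cotype $q<\infty$ with constant $C$ if $(\sum_j\norm{z_j}^q)^{1/q}\leq C\,\E\norm{\sum_j\pm z_j}$ for all finite sequences $(z_j)$, the signs being independent and uniform. A finite-dimensional space is finitely representable in $Z$ if it embeds in $Z$ with distortion arbitrarily close to $1$.

We call $K\in\mathcal{K}_n^0$ \emph{isotropic} if the uniform distribution on $K$ has identity covariance matrix. Every $K\in\mathcal{K}_n^0$ has an isotropic linear image. A probability density $e^{-V}$ is \emph{$s$-strongly log-concave} if $V(x)-\frac{s}{2}|x|^2$ is convex, with $+\infty$ allowed as a value. We write $h(g)=-\int g\log g$ for entropy and $\KL(\nu\,\|\,\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$ for relative entropy. The letters $G,G'$ denote standard Gaussian vectors in $\R^n$, independent of everything else, and $C_1,C_2,C_3$ are absolute constants.

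\begin{enumerate}
\item[(F1)] (Pisier \cite{pisier}.) For every $K\in\mathcal{K}_n^0$ there is an ellipsoid $\mathcal{E}\in\mathcal{K}_n^0$ such that $N(K,t\mathcal{E})\leq e^{C_1n/t}$ and $N(\mathcal{E},tK)\leq e^{C_1n/t}$ for all $t\geq1$.

\item[(F2)] (The slicing theorem of Klartag and Lehec \cite{slicing}, in the equivalent form due to Ball \cite{ball}.) An even log-concave probability density on $\R^j$ with covariance matrix $\Sigma$ is bounded by $C_2^j(\det\Sigma)^{-1/2}$.

\item[(F3)] (See \cite{fmw}.) If $Y$ has a log-concave density $g$ on $\R^n$, then $\operatorname{Var}\log g(Y)\leq n$. Applied to the normalized powers of $g$, this shows that $\alpha\mapsto\log\int g^\alpha$ has second derivative at most $n/\alpha^2$. Taylor's formula at $\alpha=1$ then gives
\[
\E\, e^{\beta(-\log g(Y)-h(g))}\leq e^{2\beta^2n}\qquad\text{for $|\beta|\leq\tfrac12$.}
\]

\item[(F4)] (See \cite{bl,bobkovledoux,sw}.) Let $\nu$ be $s$-strongly log-concave. Then $\operatorname{Var}_\nu F\leq s^{-1}\int|\nabla F|^2d\nu$ for every Lipschitz function $F$, and
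\[
\nu(A)\,\nu(\R^n\setminus(A+tB_n))\leq e^{-st^2/4}
\]
for every compact set $A$ and $t>0$. The convolution of $\nu$ with the law of $\tau G$ is $(s^{-1}+\tau^2)^{-1}$-strongly log-concave.

\item[(F5)] (Caffarelli \cite{caffarelli}, see also \cite{cp}.) Let $e^{-V}$ and $e^{-W}$ be smooth probability densities on $\R^n$ with $\nabla^2V\preceq\beta I$ and $\nabla^2W\succeq\alpha I$, where $\alpha,\beta>0$. Then the Brenier map $\Phi$ from $e^{-V}$ to $e^{-W}$ is $\sqrt{\beta/\alpha}$-Lipschitz. Almost everywhere, its derivative $D\Phi$ is symmetric and positive definite, and $e^{-V}=e^{-W\circ\Phi}\det D\Phi$.
\end{enumerate}

We shall twice condition on a noisy observation, a device taken from Eldan's stochastic localization \cite{eldan}. Suppose that $X$ has a log-concave law $\mu$, and let $\varphi$ be the density of $G'/\sqrt{s}$. Then $Y=X+G'/\sqrt{s}$ has the log-concave density $g=\mu*\varphi$. The conditional law of $X$ given $Y=y$ is
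\[
\nu_y(dx)=\frac{\varphi(y-x)}{g(y)}\,\mu(dx),
\]
and it is $s$-strongly log-concave. Put $\iota=\log(\varphi(Y-X)/g(Y))$, so that $e^\iota$ is the density of the joint law of $(X,Y)$ with respect to the product of its marginals. Since the Gaussian maximizes entropy for a given second moment,
\begin{align}\label{eq:info}
\E\,\iota=h(g)-h(\varphi)\leq\frac n2\log\Big(1+\frac{s\,\E|X|^2}{n}\Big)\leq\frac s2\,\E|X|^2.
\end{align}

\section{Large subsets of a convex body}
\label{sec:overlap}

The aim of this section is to show that any two large subsets of a convex body almost overlap after a translation.

\begin{thm}\label{thm:overlap}
For every $\eta>0$ there are $p>0$ and $n_0$ such that the following holds for $n\geq n_0$. If $K\in\mathcal{K}_n^0$ and $A_1,A_2\subseteq K$ are compact sets of volume at least $e^{-pn}\vol(K)$, then for some $w\in\R^n$,
\[
\vol\big((A_1+\eta K)\cap(A_2+w+\eta K)\big)\geq e^{-\eta n}\vol(K).
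\]
\end{thm}

Averaging over $w\in2K$ gives such an estimate only with an additional factor $2^{-n}$. The closest results that we know are the stability estimates for the Brunn--Minkowski inequality in \cite{ek,eldan}, which concern convex sets and much smaller volume deficits. The proof relies on the two lemmas that follow it.

\begin{proof}
We may suppose that $K$ is isotropic. By Lemma \ref{lem:cover}, there is a $\tau\in(0,1]$, depending only on $\eta$, such that
\begin{align}\label{eq:cover}
N(4\tau\sqrt n B_n,\eta K)\leq e^{\eta n/4}.
\end{align}
Put $\sigma=\eta/16$, and choose $s\in(0,\frac14]$ with $3200\sqrt s\leq\sigma\tau^3$. Let $p$ be the number given by Lemma \ref{lem:transport} for these $\tau$ and $s$. That lemma provides maps $\Phi_1,\Phi_2$ for the sets $A_1,A_2$ and the random vector $X=U+\tau G$, where $U$ is uniform on $K$.

Let $Y=X+G'/\sqrt\sigma$, let $g$ be its density, and define $w_i(y)=\E[\Phi_i(X)-X\mid Y=y]$ for $i=1,2$. Given $Y$, the law of $X$ is $\sigma$-strongly log-concave. Applying the variance inequality in (F4) to each coordinate, we obtain
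\[
\E|\Phi_i(X)-X-w_i(Y)|^2\leq\frac1\sigma\,\E\norm{D\Phi_i(X)-I}_{\HS}^2\leq\frac{32\sqrt s}{\sigma\tau}\,n\leq\frac{\tau^2n}{100}.
\]
So $|\Phi_i(X)-X-w_i(Y)|\leq\tau\sqrt n$ with probability at least $0.99$. By Lemma \ref{lem:transport}, also $\Phi_i(X)\in A_i+3\tau\sqrt nB_n$ with probability at least $0.99$. Hence $\Prob(X\in Q_Y)\geq0.96$, where
\[
Q_y=\bigcap_{i=1}^2\big(A_i-w_i(y)+4\tau\sqrt nB_n\big).
\]

Next we remove the dependence on $Y$. Let $\iota$ be the variable associated with $(X,Y)$ in Section \ref{sec:preliminaries}. As $\E|X|^2\leq2n$, the bound \eqref{eq:info} gives $\E\,\iota\leq\sigma n$. Moreover, $\E\max(-\iota,0)\leq\E\,e^{-\iota}=1$. Therefore $\E\max(\iota,0)\leq\sigma n+1$, and $\Prob(\iota>4\sigma n+4)\leq\frac14$. It follows that
\[
\frac12\leq\Prob(X\in Q_Y,\ \iota\leq4\sigma n+4)\leq e^{4\sigma n+4}\int_{\R^n}\Prob(X\in Q_y)\,g(y)\,dy.
\]
For large $n$, there is thus a fixed $y$ with $\Prob(X\in Q_y)\geq e^{-\eta n/2}$. The density of $X$ is at most $1/\vol(K)$, so $\vol(Q_y)\geq e^{-\eta n/2}\vol(K)$.

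By \eqref{eq:cover}, the set $Q_y$ is covered by at most $e^{\eta n/2}$ sets of the form
\[
(A_1+u_1+\eta K)\cap(A_2+u_2+\eta K),\qquad u_1,u_2\in\R^n.
\]
One of them has volume at least $e^{-\eta n}\vol(K)$, and we take $w=u_2-u_1$.
\end{proof}

The first lemma compares an isotropic body with a Euclidean ball. Estimates of this type are standard consequences of (F1) and (F2), and we include the short argument.

\begin{lem}\label{lem:cover}
For every $\eta>0$ there is a $\tau>0$ such that $N(\tau\sqrt nB_n,\eta K)\leq e^{\eta n}$ for all $n$ and all isotropic $K\in\mathcal{K}_n^0$.
\end{lem}

\begin{proof}
Apply a linear map after which the ellipsoid in (F1) is $\mathcal{E}=\sqrt nB_n$ and the covariance matrix of $K$ is diagonal, with entries $\sigma_1^2\geq\dots\geq\sigma_n^2$. The original ball $\sqrt nB_n$ becomes the ellipsoid $\mathcal{I}$ with semi-axes $\sigma_i\sqrt n$, and we have to bound $N(\tau\mathcal{I},\eta K)$.

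Let $1\leq j\leq n$. By (F1) with $t=n/j$, the projection of $K$ to the first $j$ coordinates is covered by at most $e^{C_1j}$ balls of radius $t\sqrt n$. Each has volume at most $(2\pi e)^{j/2}(n/j)^{3j/2}$. By (F2), the projection of the uniform distribution on $K$ has density at most $C_2^j/(\sigma_1\cdots\sigma_j)$. Its total mass is $1$, and so
\begin{align}\label{eq:axes}
\sigma_1\cdots\sigma_j\leq\big(C_3(n/j)^{3/2}\big)^j.
\end{align}
Put $\theta=\eta/6$ and $R=C_3\theta^{-3/2}$, and now let $j$ be the number of indices with $\sigma_i>R$. If $j=0$, then $\mathcal{I}\subseteq R\mathcal{E}$. Otherwise \eqref{eq:axes} gives $j<\theta n$ and
\[
\prod_{i\leq j}\frac{\sigma_i}{R}\leq\Big(\frac{\theta n}{j}\Big)^{3j/2}\leq e^{\theta n}.
\]
The projection of $\mathcal{I}$ to the first $j$ coordinates contains the ball of radius $R\sqrt n$. By the usual volume estimate, it is covered by at most $3^j\prod_{i\leq j}(\sigma_i/R)\leq e^{3\theta n}$ translates of this ball. The projection of $\mathcal{I}$ to the remaining coordinates lies in a ball of radius $R\sqrt n$. In both cases, $N(\mathcal{I},2R\mathcal{E})\leq e^{\eta n/2}$.

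Finally, (F1) with $t=\max(1,2C_1/\eta)$ gives $N(\mathcal{I},2RtK)\leq e^{\eta n}$. We may take $\tau=\eta/(2Rt)$.
\end{proof}

The second lemma moves most of the body close to a given large subset, by a map whose derivative is nearly the identity. The entropy computation at the end of its proof is that of Cordero-Erausquin \cite{cordero}.

\begin{lem}\label{lem:transport}
Let $0<\tau\leq1$, $0<s\leq\frac14$ and $p=\min(s^2,s\tau^2/8)$, and let $n$ be sufficiently large in terms of $\tau$ and $s$. Let $U$ be uniform on an isotropic body $K\in\mathcal{K}_n^0$, and put $X=U+\tau G$. For every compact $A\subseteq K$ with $\vol(A)\geq e^{-pn}\vol(K)$, there is a Lipschitz map $\Phi:\R^n\to\R^n$ such that
\[
\Prob\big(\Phi(X)\in A+3\tau\sqrt nB_n\big)\geq0.99\qquad\text{and}\qquad\E\norm{D\Phi(X)-I}_{\HS}^2\leq\frac{32\sqrt s}{\tau}\,n.
\]
\end{lem}

\begin{proof}
Let $\mu$ be the law of $U$. We begin by finding an $s$-strongly log-concave probability measure $\nu$ with
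\begin{align}\label{eq:nu}
\KL(\nu\,\|\,\mu)\leq11sn\qquad\text{and}\qquad\nu(A)\geq\tfrac12e^{-pn}.
\end{align}
Use the notation $\varphi,g,\nu_y,\iota$ of Section \ref{sec:preliminaries} for the observation $Y=U+G'/\sqrt s$. Then $k(y)=\KL(\nu_y\,\|\,\mu)$ equals $\E[\iota\mid Y=y]$, and $\E\,\iota\leq sn/2$ by \eqref{eq:info}. We have
\[
\iota-\E\,\iota=\big(\log\varphi(Y-U)+h(\varphi)\big)+\big(-\log g(Y)-h(g)\big).
\]
Jensen's inequality, the Cauchy--Schwarz inequality and (F3) with $\beta=\pm2s$ yield
\[
\E\,e^{sk(Y)}\leq\E\,e^{s\iota}\leq e^{s^2n/2+8s^2n}.
\]
By Markov's inequality, $\Prob(k(Y)>11sn)\leq e^{-2s^2n}$.

Let $g_A$ be the conditional density of $Y$ given $U\in A$. Since $g_A\leq e^{pn}g$ and $p\leq s^2$, the integral of $g_A$ over $\{k>11sn\}$ is at most $e^{-s^2n}$, which is less than $\frac12$ for large $n$. Its integral over $\{g_A<g/2\}$ is at most $\frac12$. Choose $y$ outside both sets. Then $\nu=\nu_y$ satisfies \eqref{eq:nu}, because $\nu_y(A)=\mu(A)g_A(y)/g(y)$.

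Let $\tilde\mu$ and $\tilde\nu$ be the convolutions of $\mu$ and $\nu$ with the law of $\tau G$, and write their densities as $e^{-V}$ and $e^{-W}$. Note that $\tilde\mu$ is the law of $X$. By (F4) and \eqref{eq:nu},
\[
\nu\big(\R^n\setminus(A+\tau\sqrt nB_n)\big)\leq2e^{pn-s\tau^2n/4}\leq2e^{-s\tau^2n/8}.
\]
Also $\Prob(|G|>2\sqrt n)\to0$. Consequently $\tilde\nu(A+3\tau\sqrt nB_n)\geq0.99$ for large $n$. Let $\Phi$ be the Brenier map from $\tilde\mu$ to $\tilde\nu$. It has the first required property.

The function $V$ is convex, and $\nabla^2V(x)=\tau^{-2}I-\tau^{-4}\operatorname{Cov}(U\mid X=x)\preceq\tau^{-2}I$. By (F4), $\nabla^2W\succeq\frac s2I$. So (F5) shows that the eigenvalues $\lambda_1,\dots,\lambda_n$ of $D\Phi(X)$ lie in $(0,L]$, where $L=\tau^{-1}\sqrt{2/s}\geq1$. Convolution does not increase relative entropy. Using the Jacobian equation in (F5), the convexity of $V$ and integration by parts, in this order, we get
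\begin{align*}
11sn\geq\KL(\tilde\nu\,\|\,\tilde\mu)&=\E\big[V(\Phi(X))-V(X)-\log\det D\Phi(X)\big]\\
&\geq\E\big[\nabla V(X)\cdot(\Phi(X)-X)-\log\det D\Phi(X)\big]\\
&=\E\sum_{i=1}^n(\lambda_i-1-\log\lambda_i).
\end{align*}
All the terms are integrable and there are no boundary terms, since $\nabla V$, $\nabla W$ and $\Phi$ are Lipschitz and $X$ has Gaussian tails. For $0<t\leq L$,
\[
t-1-\log t=\int_1^t\frac{u-1}{u}\,du\geq\frac{(t-1)^2}{2L}.
\]
Hence $\E\norm{D\Phi(X)-I}_{\HS}^2\leq22Lsn\leq32\sqrt s\,n/\tau$.
\end{proof}

\section{Asymptotic bounds for $\kappa_T(K)$}
\label{sec:asymptotics}

\subsection{An upper bound in the absence of cubical sections}

Let $K\in\mathcal{K}_n^0$ and $0<r<1$. By an \emph{$r$-packing} we mean a set $T\subset(1-r)K$ whose points have mutual distances at least $2r$ in the norm $\norm{\cdot}_K$. Equivalently, the bodies $t+rK$, $t\in T$, lie in $K$ and do not overlap. The volume bound is $|T|\leq r^{-n}$, and we call $T$ \emph{$p$-dense} if $|T|\geq e^{-pn}r^{-n}$.

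Packings can be nested. If $T$ is an $r$-packing and $T'$ is an $r'$-packing, then $T+rT'$ is an $rr'$-packing with $|T||T'|$ points. Indeed, the points lie in $(1-rr')K$, and for $t\neq u$ in $T$ and $t',u'\in T'$ the distance from $t+rt'$ to $u+ru'$ is at least $2r-2r(1-r')=2rr'$. For $t=u$ and $t'\neq u'$ the same bound is clear. We prove the following more general form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:packing}
For all $0<r_0<1$, $m\geq1$ and $\lambda>1$ there are $\varepsilon>0$ and $n_0$ such that, for $n\geq n_0$, every $K\in\mathcal{K}_n^0$ with an $\varepsilon$-dense $r_0$-packing has a $\lambda$-cubical section of dimension $m$.
\end{thm}

The plan is as follows. If a dense packing is nested inside itself many times, then most of the resulting points lie extremely close to the boundary of $K$, as a smaller homothet has no room for them. A union bound over supporting hyperplanes then produces two opposite shallow caps, each containing a dense part of the packing. By Theorem \ref{thm:overlap}, a vector of norm nearly $2$ carries a dense part of one cap close to the other. This step can be repeated inside the part that remains, in the manner of Szemer\'edi's cube lemma \cite{szemeredi}, and the vectors so obtained are the edges of the required parallelotope. The single step is Lemma \ref{lem:step} below.

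\begin{proof}
Choose an integer $\ell\geq1$ so large that $r=r_0^\ell$ satisfies
\begin{align}\label{eq:r}
1+4mr\leq\lambda(1-10r-4mr).
\end{align}
Put $p_m=1$. For $j=m,\dots,1$, let $p_{j-1}$ be the number $p$ given by Lemma \ref{lem:step} for $r$ and $q=p_j$. Let $\varepsilon=p_0/\ell$, and let $n$ be large enough for all $m$ applications of the lemma.

Nesting $\ell$ copies of an $\varepsilon$-dense $r_0$-packing gives a $p_0$-dense $r$-packing $T_0$. By Lemma \ref{lem:step}, there are sets $T_0\supseteq T_1\supseteq\dots\supseteq T_m$ and vectors $w_1,\dots,w_m$ such that $T_j$ is $p_j$-dense and
\[
\norm{w_j}_K\geq2-10r,\qquad T_j-w_j\subseteq T_{j-1}+4rK\qquad(j=1,\dots,m).
\]
In particular, there is a point $t\in T_m$. Let $J\subseteq\{1,\dots,m\}$. Subtracting the vectors $w_j$, $j\in J$, in decreasing order of $j$, we find that
\[
t-\sum_{j\in J}w_j\in T_0+4mrK\subseteq MK,\qquad\text{where }M=1+4mr.
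\]
Comparing $J$ with its complement gives $\norm{\sum_j\pm w_j}_K\leq2M$ for every choice of signs. By convexity, $\norm{\sum_ja_jw_j}_K\leq2M\max_j|a_j|$ for all $a\in\R^m$.

For the reverse inequality, let $|a_i|=\max_j|a_j|$. Then
\begin{align*}
\Big\lVert\sum_ja_jw_j\Big\rVert_K&\geq2\norm{a_iw_i}_K-\Big\lVert a_iw_i-\sum_{j\neq i}a_jw_j\Big\rVert_K\\
&\geq(4-20r-2M)|a_i|=2(1-10r-4mr)|a_i|.
\end{align*}
By \eqref{eq:r}, the vectors $z_j=w_j/(2M)$ satisfy \eqref{eq:cubical}.
\end{proof}

\begin{lem}\label{lem:step}
For all $0<r<1$ and $q>0$ there are $p>0$ and $n_0$ such that the following holds for $n\geq n_0$. Every $p$-dense $r$-packing $T$ of a body $K\in\mathcal{K}_n^0$ has a $q$-dense subset $T'$ such that $T'-w\subseteq T+4rK$ for some vector $w$ with $\norm{w}_K\geq2-10r$.
\end{lem}

\begin{proof}
Put $\eta=\min(r,qr/2)$, and let $p'$ be the number given by Theorem \ref{thm:overlap} for this $\eta$. Choose $p$ by Lemma \ref{lem:caps} below, so that there is a functional $f$ with $|f|\leq1$ on $K$ for which both sets $T^\pm=\{t\in T:\pm f(t)\geq1-3r\}$ are $p'$-dense. The sets $T^\pm+rK\subseteq K$ have volume at least $e^{-p'n}\vol(K)$. Hence, for some $w$, the set
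\[
\Omega=\big(T^++(r+\eta)K\big)\cap\big(T^-+w+(r+\eta)K\big)
\]
has volume at least $e^{-\eta n}\vol(K)$.

Let $T'=\{t\in T^+:t-w\in T^-+4rK\}$. Since $\eta\leq r$, we have $\Omega\subseteq T'+(r+\eta)K$, and therefore
\[
|T'|\geq e^{-\eta n}(r+\eta)^{-n}\geq e^{-(\eta+\eta/r)n}r^{-n}\geq e^{-qn}r^{-n}.
\]
Take $t\in T'$ and $u\in T^-$ with $\norm{t-w-u}_K\leq4r$. Then
\[
\norm{w}_K\geq f(w)\geq f(t)-f(u)-4r\geq2-10r.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:caps}
For all $0<r<1$ and $q>0$ there are $p>0$ and $n_0$ such that the following holds for $n\geq n_0$. If $T$ is a $p$-dense $r$-packing of $K\in\mathcal{K}_n^0$, then there is a linear functional $f$ with $|f|\leq1$ on $K$ such that both sets
\[
T_f^\pm=\{t\in T:\pm f(t)\geq1-3r\}
\]
are $q$-dense.
\end{lem}

\begin{proof}
Choose an integer $k\geq3q^{-1}\log(3/r)$, and put $\rho=r^{2k}$ and $p=\min(\frac{\rho}{4k},\frac q3)$. Since $-T$ is also an $r$-packing, the points
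\[
x=\sum_{i=0}^{2k-1}(-r)^it_i,\qquad(t_0,\dots,t_{2k-1})\in T^{2k},
\]
are distinct and form a $\rho$-packing. Their number is $|T|^{2k}\geq e^{-\rho n/2}\rho^{-n}$. If $\norm{x}_K\leq1-2\rho$, then $x+\rho K\subseteq(1-\rho)K$, and comparing volumes shows that at most $e^{-\rho n}\rho^{-n}$ of the points can have this property. For large $n$, at least half of the tuples therefore satisfy $\norm{x}_K>1-2\rho$.

Fix such a tuple, and let $f_0$ be a functional of norm one with $f_0(x)=\norm{x}_K$. As $\sum_{i=0}^{2k-1}r^i(1-r)=1-\rho$, we have
\[
\sum_{i=0}^{2k-1}r^i\big(1-r-(-1)^if_0(t_i)\big)<\rho.
\]
Every term is non-negative, because $t_i\in(1-r)K$. Thus $(-1)^if_0(t_i)\geq1-r-\rho r^{-i}\geq1-2r$ for all $i$.

Let $\mathcal{F}$ be an $r$-net of the dual unit ball, contained in that ball, with $|\mathcal{F}|\leq(3/r)^n$. If $f\in\mathcal{F}$ is within distance $r$ of $f_0$, then $t_i\in T_f^+$ for even $i$ and $t_i\in T_f^-$ for odd $i$. Counting tuples, we obtain
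\[
\tfrac12|T|^{2k}\leq\sum_{f\in\mathcal{F}}|T_f^+|^k|T_f^-|^k.
\]
So some $f\in\mathcal{F}$ satisfies $|T_f^+||T_f^-|\geq\frac12(r/3)^{n/k}|T|^2\geq\frac12e^{-qn/3}|T|^2$. Neither factor on the left exceeds $|T|$, whence
\[
|T_f^\pm|\geq\tfrac12e^{-qn/3}|T|\geq\tfrac12e^{-2qn/3}r^{-n}\geq e^{-qn}r^{-n}
\]
for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may suppose that $K\in\mathcal{K}_n^0$. If $S$ is a set of unit vectors with mutual distances at least $1$, then $\frac23S$ is a $\frac13$-packing. Let $\varepsilon$ and $n_0$ be given by Theorem \ref{thm:packing} for $r_0=\frac13$. For $n\geq n_0$, the hypothesis on $K$ implies $\kappa_T(K)<(3e^{-\varepsilon})^n$. It remains to choose $c>0$ so small that $3-c\geq3e^{-\varepsilon}$ and $(3-c)^n\geq3^n-1$ for all $n<n_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cotype}]
If $Z$ has cotype $q$ with constant $C$, then so does every space finitely representable in $Z$. In such a space, \eqref{eq:cubical} with $\lambda=2$ forces $m^{1/q}\leq2C$. Theorem \ref{thm:main} therefore applies with $\lambda=2$ and any fixed $m>(2C)^q$. If $Z$ does not have finite cotype, then every $\ell_\infty^n$ is finitely representable in $Z$ by the Maurey--Pisier theorem \cite{mp}, and the $n$-cube has kissing number $3^n-1$.
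\end{proof}

We record two further consequences. First, let $0<\delta<\frac12$, and suppose that $\norm{\frac{x+y}{2}}_K\leq1-\delta$ whenever $x,y\in K$ and $\norm{x-y}_K\geq1$. Taking $x=z_1+z_2$ and $y=z_1-z_2$ shows that \eqref{eq:cubical} is impossible for $m=2$ and $\lambda=1+\delta$. Hence $\kappa_T(K)\leq(3-c)^n$ with $c$ depending only on $\delta$, which is the uniform version of Talata's conjecture mentioned in the introduction.

Second, F\"uredi and Loeb \cite{fl} bounded the constant in the Besicovitch covering theorem by the largest size of a $1$-separated subset of $2K$, and this in turn by $5^n$. Theorem \ref{thm:packing} with $r_0=\frac15$ improves the bound to $(5-c)^n$ in high dimensions, for all bodies without a $\lambda$-cubical section of dimension $m$.

\subsection{A lower bound with small cubical sections}

One might hope that a body with $\kappa_T(K)\geq(3-c)^n$, for a small fixed $c$, has cubical sections whose dimension grows with $n$. The next theorem shows that this is false. Its proof is a Gilbert--Varshamov argument over the alphabet $\{0,\pm1\}$, of the kind used for the lower bounds in \cite{miller}. Here $H$ denotes the binary entropy function.

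\begin{thm}\label{thm:lower}
For all integers $n\geq m\geq2$ there is a body $K\in\mathcal{K}_n^0$ with
\[
\kappa_T(K)\geq3^n\,2^{-(H(1/m)+1/m)n}-1
\]
whose $\lambda$-cubical sections have dimension at most $\lambda^2m$, for every $\lambda\geq1$.
\end{thm}

\begin{proof}
Let $d=\lceil n/m\rceil$, and define $K$ by
\[
\norm{x}_K=\max_{|J|=d}\Big(\frac1d\sum_{i\in J}x_i^2\Big)^{1/2},
\]
the maximum being taken over subsets $J\subseteq\{1,\dots,n\}$. Then $|x|/\sqrt n\leq\norm{x}_K\leq|x|/\sqrt d$. If $z_1,\dots,z_k$ span a $\lambda$-cubical section as in \eqref{eq:cubical}, then averaging over signs gives
\[
n\geq\E\Big|\sum_{j=1}^k\pm z_j\Big|^2=\sum_{j=1}^k|z_j|^2\geq\frac{kd}{\lambda^2},
\]
so that $k\leq\lambda^2m$.

Let $S\subseteq\{0,\pm1\}^n$ be a maximal set containing $0$ in which any two points differ in at least $d$ coordinates. The non-zero points of $S$ have norm $1$, and their mutual distances are at least $1$. By maximality, the Hamming balls of radius $d-1<n/m$ around the points of $S$ cover $\{0,\pm1\}^n$. Each of these balls has at most
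\[
\sum_{j\leq n/m}\binom nj2^j\leq2^{(H(1/m)+1/m)n}
\]
points. The claim follows from $\kappa_T(K)\geq|S|-1$.
\end{proof}

For fixed $\lambda$, Theorem \ref{thm:lower} shows that the constant in Theorem \ref{thm:main} must satisfy $c(m,\lambda)=O(\frac{\log m}{m})$. The value given by our proof is far smaller, since each of the $m$ applications of Lemma \ref{lem:caps} costs an exponential. We do not know whether $c(m,\lambda)$ can be taken polynomial in $1/m$.

\begin{thebibliography}{99}

\bibitem{hadwiger}
H.~Hadwiger, ``\"Uber Treffanzahlen bei translationsgleichen Eik\"orpern,'' {\em Archiv der Mathematik}, vol.~8, pp.~212--213, 1957.

\bibitem{groemer}
H.~Groemer, ``Absch\"atzungen f\"ur die Anzahl der konvexen K\"orper, die einen konvexen K\"orper ber\"uhren,'' {\em Monatshefte f\"ur Mathematik}, vol.~65, pp.~74--81, 1961.

\bibitem{kl}
G.~A. Kabatiansky and V.~I. Levenshtein, ``On bounds for packings on a sphere and in space,'' {\em Problemy Peredachi Informatsii}, vol.~14, no.~1, pp.~3--25, 1978.

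\bibitem{miller}
N.~Miller, ``On the kissing number of the cross-polytope,'' arXiv:2501.09245, 2025.

\bibitem{talata}
I.~Talata, ``On Hadwiger numbers of direct products of convex bodies,'' in {\em Combinatorial and Computational Geometry}, MSRI Publications, vol.~52, pp.~517--528, 2005.

\bibitem{swanepoel}
K.~J. Swanepoel, ``Combinatorial distance geometry in normed spaces,'' in {\em New Trends in Intuitive Geometry}, pp.~407--458, Springer, 2018.

\bibitem{pisier}
G.~Pisier, ``A new approach to several results of V.~Milman,'' {\em Journal f\"ur die reine und angewandte Mathematik}, vol.~393, pp.~115--131, 1989.

\bibitem{slicing}
B.~Klartag and J.~Lehec, ``Affirmative resolution of Bourgain's slicing problem using Guan's bound,'' {\em Geometric and Functional Analysis}, vol.~35, 2025.

\bibitem{ball}
K.~Ball, ``Logarithmically concave functions and sections of convex sets in $\R^n$,'' {\em Studia Mathematica}, vol.~88, pp.~69--84, 1988.

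\bibitem{fmw}
M.~Fradelizi, M.~Madiman, and L.~Wang, ``Optimal concentration of information content for log-concave densities,'' in {\em High Dimensional Probability VII}, pp.~45--60, Birkh\"auser, 2016.

\bibitem{bl}
H.~J. Brascamp and E.~H. Lieb, ``On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation,'' {\em Journal of Functional Analysis}, vol.~22, pp.~366--389, 1976.

\bibitem{bobkovledoux}
S.~G. Bobkov and M.~Ledoux, ``From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities,'' {\em Geometric and Functional Analysis}, vol.~10, pp.~1028--1052, 2000.

\bibitem{sw}
A.~Saumard and J.~A. Wellner, ``Log-concavity and strong log-concavity: a review,'' {\em Statistics Surveys}, vol.~8, pp.~45--114, 2014.

\bibitem{caffarelli}
L.~A. Caffarelli, ``Monotonicity properties of optimal transportation and the FKG and related inequalities,'' {\em Communications in Mathematical Physics}, vol.~214, pp.~547--563, 2000.

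\bibitem{cp}
S.~Chewi and A.-A. Pooladian, ``An entropic generalization of Caffarelli's contraction theorem via covariance inequalities,'' {\em Comptes Rendus Math\'ematique}, vol.~361, pp.~1471--1482, 2023.

\bibitem{eldan}
R.~Eldan, ``Thin shell implies spectral gap up to polylog via a stochastic localization scheme,'' {\em Geometric and Functional Analysis}, vol.~23, pp.~532--569, 2013.

\bibitem{ek}
R.~Eldan and B.~Klartag, ``Dimensionality and the stability of the Brunn--Minkowski inequality,'' {\em Annali della Scuola Normale Superiore di Pisa}, vol.~13, pp.~975--1007, 2014.

\bibitem{cordero}
D.~Cordero-Erausquin, ``Some applications of mass transport to Gaussian-type inequalities,'' {\em Archive for Rational Mechanics and Analysis}, vol.~161, pp.~257--269, 2002.

\bibitem{szemeredi}
E.~Szemer\'edi, ``On sets of integers containing no four elements in arithmetic progression,'' {\em Acta Mathematica Academiae Scientiarum Hungaricae}, vol.~20, pp.~89--104, 1969.

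\bibitem{mp}
B.~Maurey and G.~Pisier, ``S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach,'' {\em Studia Mathematica}, vol.~58, pp.~45--90, 1976.

\bibitem{fl}
Z.~F\"uredi and P.~A. Loeb, ``On the best constant for the Besicovitch covering theorem,'' {\em Proceedings of the American Mathematical Society}, vol.~121, pp.~1063--1073, 1994.

\end{thebibliography}
\end{document}
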